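\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dsg}{D^{\mathrm{gr}}_{\mathrm{Sg}}}
\newcommand{\RHom}{\mathbb{R}\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{A Short Proof of Ueda's Theorem\\ on Singularities of Fermat Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ueda identified the graded singularity category of a Fermat type hypersurface
with the derived category of a tensor product of directed Fukaya categories of
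type $A$. We give a short, self-contained proof, valid over any field and in
any number of variables. Its main point is that every finitely generated
graded module has a finite filtration whose factors are simple or perfect.
\end{abstract}

\section{Introduction}

In \cite{U}, Ueda studied homological mirror symmetry between simple elliptic
hypersurface singularities and the weighted projective lines of weights
$(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. His main theorem holds for arbitrary
weights, and compares the following two categories.

Let $k$ be a field and let $p_0,\dots,p_n\ge2$ be integers. The first category
comes from symplectic geometry. For a suitable basis of vanishing cycles, the
directed Fukaya category $\F_p=\mathrm{Fuk}^{\to}W_p$ of a general polynomial
$W_p$ of degree $p$ in one variable has the following description
\cite[Section (2B)]{Se}, which is the one used in \cite{U}.

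\begin{definition}
The DG-category $\F_p$ has objects $0,\dots,p-2$ and zero differential. A
basis of its morphisms consists of the identities and one morphism
$\theta\colon a\to a+1$ of degree one for each $0\le a<p-2$.
\end{definition}

The tensor product $\F=\F_{p_0}\otimes\dots\otimes\F_{p_n}$ has the set of
objects
\[
 I=\{a=(a_0,\dots,a_n)\in\Z^{n+1}\mid 0\le a_i\le p_i-2\},
\]
and $D^b(\F)$ denotes the homotopy category of one-sided twisted complexes
over $\F$ \cite{BK}.

The second category comes from the ring
\[
 A=S/(f),\qquad S=k[x_0,\dots,x_n],\qquad f=x_0^{p_0}+\dots+x_n^{p_n}.
\]
We grade $S$ and $A$ by the abelian group
\[
 L=\langle\vec x_0,\dots,\vec x_n,\vec c\mid
   p_0\vec x_0=\dots=p_n\vec x_n=\vec c\,\rangle,
 \qquad \deg x_i=\vec x_i.
\]
We write $\vec a=\sum a_i\vec x_i$ for $a\in\Z^{n+1}$, define degree shifts by
$M(\vec v)_{\vec u}=M_{\vec v+\vec u}$, and identify $k$ with
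$A/(x_0,\dots,x_n)$.

\begin{definition}
Let $\gr A$ be the category of finitely generated $L$-graded $A$-modules. An
object of $D^b(\gr A)$ is \emph{perfect} if it is isomorphic to a bounded
complex of projectives. The \emph{category of singularities} $\Dsg(A)$ is the
Verdier quotient of $D^b(\gr A)$ by the perfect objects.
\end{definition}

Ueda's theorem \cite[Theorem 5]{U} is the case $n=2$ of the following.

\begin{theorem}\label{th:main}
There is an equivalence of triangulated categories
\[
 D^b(\F_{p_0}\otimes\dots\otimes\F_{p_n})\cong\Dsg(A)
\]
which sends $a\in I$ to $k(-\vec a)$. In particular, $(k(-\vec a))_{a\in I}$,
ordered lexicographically, is a full exceptional collection in $\Dsg(A)$.
\end{theorem}

For the three elliptic weights, an adaptation \cite[Theorem 4]{U} of a theorem
of Orlov \cite{O} identifies $\Dsg(A)$ with the derived category of the
weighted projective line. That separate statement turns Theorem~\ref{th:main}
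into mirror symmetry; we neither use it nor reprove it.

Ueda's proof embeds $\Dsg(A)$ in $D^b(\gr A)$ by an $L$-graded version of
Orlov's semiorthogonal decomposition. It then obtains the Yoneda products and
formality from an infinite free resolution of $k$, and proves fullness by
descent along the strata of a finite group action. Futaki and Ueda \cite{FU}
extended it to all $n$, quoting generation theorems for the last step. Kussin,
Lenzing and Meltzer \cite{KLM} found a tilting object for $n=2$ by studying
vector bundles of rank two. Herschend, Iyama, Minamoto and Oppermann
\cite{HIMO} found one for all Geigle--Lenzing complete intersections over any
field. They use an embedding of Orlov type, prove that the ring is a graded
isolated singularity, and apply a graded form of the theorem that the residue
field of an isolated singularity generates up to direct summands
\cite{Sch,KMV}. Other approaches go through the graded Thom--Sebastiani theorem
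of Ballard, Favero and Katzarkov \cite{BFK}, or through recollements \cite{W}.

The statement of Theorem~\ref{th:main} is therefore known, and our
contribution is the proof. It is closest to \cite{U} and \cite{HIMO}, and
differs from them in three ways.
\begin{enumerate}
\item We do not embed $\Dsg(A)$ in $D^b(\gr A)$. Dividing by the free modules
in two stages shows that morphisms between the $k(-\vec a)$ are unchanged in
the quotient, so there is no admissibility to prove.
\item The equivalence comes from a strict DG-functor, given by tensor products
of two-term complexes. Neither Yoneda products nor formality need a separate
argument.
\item Fullness follows from one observation: a graded prime ideal that does
not contain $x_i$ is generated by polynomials in the other variables, so its
quotient is perfect. This replaces the descent argument and the theory of
isolated singularities, and it never passes to direct summands.
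\end{enumerate}
We have not seen this observation used for this purpose. Beyond the formalism
of derived categories, the proof needs only the Koszul complex and Hilbert's
syzygy theorem.

Several ingredients are borrowed. Splitting the free modules into two halves
by degree is Orlov's idea \cite{O}. The collection itself, the induction of
perfect modules from a regular subring, and Step~1 in the proof of
Proposition~\ref{pr:full} come from \cite{U}. The modules $P_a$ below, and the
use of the order on $L$ to compute their extensions, appear in \cite{HIMO}.
Prime filtrations are classical, and were applied to generation questions by
Schoutens \cite{Sch}.

\section{Generalities on quotients and twisted complexes}

This section records two standard facts, due to Verdier \cite{V} and Beilinson
\cite{B} respectively. We put $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. The
subcategory \emph{generated} by a set of objects is the smallest strictly full
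triangulated subcategory containing it; direct summands are not added.

\begin{lemma}\label{lm:verdier}
Let $\N$ be the subcategory of a triangulated category $\T$ generated by a set
$G$, and let $X,Y\in\T$. Suppose that $\Hom^*(X,N)=0$ for all $N\in G$, or
that $\Hom^*(N,Y)=0$ for all $N\in G$. Then
$\Hom^*_\T(X,Y)\to\Hom^*_{\T/\N}(X,Y)$ is bijective.
\end{lemma}

\begin{proof}
The vanishing extends from $G$ to $\N$. The target is the filtered colimit of
$\Hom^*_\T(X,Y')$ over the morphisms $Y\to Y'$ with cone in $\N$. In the first
case each of these induces a bijection on $\Hom^*_\T(X,-)$. The second case is
dual.
\end{proof}

\begin{lemma}\label{lm:beilinson}
Let $\Phi\colon\T\to\T'$ be an exact functor, and let $G$ generate $\T$. If
$\Phi$ is bijective on $\Hom^*(X,Y)$ for all $X,Y\in G$, and $\Phi(G)$
generates $\T'$, then $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
The five lemma, applied in each variable, shows that $\Phi$ is fully faithful.
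Its essential image is then a triangulated subcategory containing $\Phi(G)$.
\end{proof}

We also recall from \cite{BK} that $D^b(\F)$ is generated by the objects of
$\F$, with $\Hom^*(a,b)=H^*\hom_\F(a,b)$. A DG-functor from $\F$ to the
DG-category of bounded complexes in $\gr A$ extends, by taking total complexes,
to an exact functor $D^b(\F)\to D^b(\gr A)$.

\section{Morphisms in the category of singularities}

In this section we compare morphisms in $\D=D^b(\gr A)$ and in $\Dsg(A)$. For
$\vec u,\vec v\in L$, write $\vec v\ge\vec u$ if $\vec v-\vec u$ is the degree
of a monomial of $S$. This relation is transitive.

\begin{lemma}\label{lm:degree}
If $0\le a_i<p_i$ for all $i$, then $x^a=\prod x_i^{a_i}$ is the only monomial
of degree $\vec a$, and $\vec a-\vec c\not\ge0$.
\end{lemma}

\begin{proof}
Suppose that a monomial $x^b$ has degree $\vec a-m\vec c$ with $m\ge0$. By the
definition of $L$, we have $b_i=a_i+m_ip_i$ for integers $m_i$ with sum $-m$.
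Since $b_i\ge0$ and $a_i<p_i$, all $m_i$ are non-negative. Hence $m=0$ and
$b=a$.
\end{proof}

Let $\RHom$ denote the derived functor of the $L$-graded Hom, and put
$\vec s=\vec x_0+\dots+\vec x_n$. The Koszul resolutions of $A$ and $k$ over
$S$ give $\RHom_S(A,S)=A(\vec c)[-1]$ and $\RHom_S(k,S)=k(\vec s)[-n-1]$. The
adjunction $\RHom_A(k,\RHom_S(A,S))=\RHom_S(k,S)$ then gives the familiar
formula
\begin{equation}\label{eq:gor}
 \RHom_A(k,A)=k(\vec s-\vec c)[-n].
\end{equation}

\begin{proposition}\label{pr:quotient}
For $a,b\in I$, the quotient functor $\D\to\Dsg(A)$ is bijective on
$\Hom^*(k(-\vec a),k(-\vec b))$.
\end{proposition}

\begin{proof}
For $\vec u\not\ge0$ and $\vec v\ge0$ we have
\begin{gather}
 \Hom^*_\D(A(-\vec u),k(-\vec b))=0,\qquad
 \Hom^*_\D(A(-\vec u),A(-\vec v))=0,\label{eq:left}\\
 \Hom^*_\D(k(-\vec a),A(-\vec v))=0.\label{eq:right}
\end{gather}
Indeed, \eqref{eq:left} holds because $k(-\vec b)$ and $A(-\vec v)$ vanish in
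degree $\vec u$. By \eqref{eq:gor}, the space in \eqref{eq:right} is zero
unless $\vec v=\vec a+\vec s-\vec c$. This is excluded by
Lemma~\ref{lm:degree}, applied to $(a_0+1,\dots,a_n+1)$.

Let $\D'$ be the quotient of $\D$ by the subcategory generated by the
$A(-\vec u)$ with $\vec u\not\ge0$. By the universal property of quotients,
$\Dsg(A)$ is the quotient of $\D'$ by the subcategory generated by the
$A(-\vec v)$ with $\vec v\ge0$. By \eqref{eq:left} and
Lemma~\ref{lm:verdier}, the first quotient does not change morphisms into
$k(-\vec b)$ or into these $A(-\vec v)$. In particular \eqref{eq:right} still
holds in $\D'$. By Lemma~\ref{lm:verdier} again, the second quotient does not
change morphisms out of $k(-\vec a)$.
\end{proof}

\section{The exceptional collection and its fullness}

It remains to construct the functor of Theorem~\ref{th:main} and to check the
two hypotheses of Lemma~\ref{lm:beilinson}.

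Start with one variable. Put $J_p=k[x]/(x^{p-1})$, and send the object $a$ of
$\F_p$ to the complex of graded $J_p$-modules
\[
 x^{a+1}J_p\hookrightarrow x^aJ_p
\]
in cohomological degrees $-1$ and $0$. Its cohomology is one-dimensional,
spanned by $x^a$. Send $\theta\colon a\to a+1$ to the map of degree one given
by the identity of $x^{a+1}J_p$. There are no non-zero maps of degree two
between these complexes, so $d\theta=0$ and $\theta\circ\theta=0$. We have
thus defined a DG-functor on $\F_p$.

Now take the tensor product over $k$ of these functors for $p=p_0,\dots,p_n$,
with the usual Koszul signs. The ring
\[
 J=J_{p_0}\otimes\dots\otimes J_{p_n}=S/(x_0^{p_0-1},\dots,x_n^{p_n-1})
\]
is a graded quotient of $A$, so we get a DG-functor $a\mapsto E_a$ from $\F$
to bounded complexes in $\gr A$. Writing $P_a=x^aJ$ and $|e|=\sum e_i$, we have
\begin{equation}\label{eq:terms}
 E_a^{-j}=\bigoplus_{\substack{e\in\{0,1\}^{n+1}\\ |e|=j,\ a+e\in I}}P_{a+e}.
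\end{equation}
By the K\"unneth formula, the projection $E_a^0=P_a\to k(-\vec a)$ defines a
quasi-isomorphism $\pi_a\colon E_a\to k(-\vec a)$.

\begin{proposition}\label{pr:hom}
For $a,b\in I$, the map $\hom_\F(a,b)\to\Hom^*_\D(E_a,E_b)$ is bijective.
\end{proposition}

\begin{proof}
Let $U$ be the set of $\vec v\in L$ such that $\vec v\ge(p_i-1)\vec x_i$ for
some $i$. It is stable under adding any $\vec x_j$, and $\vec b\notin U$ by
Lemma~\ref{lm:degree}. The kernel $N$ of the surjection $A(-\vec a)\to P_a$ is
generated by the elements $x_i^{p_i-1-a_i}$, whose degrees in $A(-\vec a)$ lie
in $U$. So $N$ has a free resolution all of whose terms are concentrated in
degrees in $U$, and $\Hom^*_\D(N,k(-\vec b))=0$. Hence, for all $a,b\in I$,
\[
 \Hom^*_\D(P_a,k(-\vec b))=\Hom^*_\D(A(-\vec a),k(-\vec b))=
 \begin{cases}k\text{ in degree }0&\text{if }a=b,\\0&\text{otherwise.}\end{cases}
\]

In particular the terms of $E_a$ are acyclic for $\Hom(-,k(-\vec b))$.
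Composition with $\pi_b$ therefore identifies $\Hom^*_\D(E_a,E_b)$ with the
cohomology of the ordinary Hom complex $\hom(E_a,k(-\vec b))$. By
\eqref{eq:terms}, this complex is zero unless $e=b-a$ lies in $\{0,1\}^{n+1}$,
and in that case it is one-dimensional. The same holds for $\hom_\F(a,b)$,
which in that case is spanned by $\theta^{e_0}\otimes\dots\otimes\theta^{e_n}$.
This element maps the summand $P_b$ of $E_a^{-|e|}$ to $E_b^0=P_b$ by
$\pm\mathrm{id}$, so its composite with $\pi_b$ is non-zero.
\end{proof}

We turn to fullness. Let $R_i$ be the polynomial ring in the variables other
than $x_i$. As $f$ is monic in $x_i$,
\[
 A=R_i\oplus x_iR_i\oplus\dots\oplus x_i^{p_i-1}R_i
\]
is free over $R_i$. This has two consequences.
\begin{itemize}
\item[(a)] \emph{For every homogeneous ideal $\mathfrak q\subset R_i$, the
module $A/\mathfrak qA$ is perfect.} Indeed, $R_i/\mathfrak q$ has a finite
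graded free resolution by Hilbert's syzygy theorem, and $A\otimes_{R_i}-$ is
exact.
\item[(b)] \emph{Every homogeneous element of $A$ has the form $x_i^rg$ with
$g\in R_i$ homogeneous.} Indeed, the homomorphism $L\to\Z/p_i\Z$ given by
$\vec a\mapsto a_i$ sends all degrees occurring in $x_i^rR_i$ to $r$, so
different summands share no degree.
\end{itemize}

\begin{proposition}\label{pr:full}
The objects $k(-\vec a)$ with $a\in I$ generate $\Dsg(A)$.
\end{proposition}

\begin{proof}
Let $\T$ be the subcategory they generate.

\emph{Step 1: $\T$ contains every degree shift of $k$.} By (a), the module
$A/(x_j:j\ne i)=k[x_i]/(x_i^{p_i})$ is perfect. For $a\in\Z^{n+1}$, its shift
by $-\vec a$ has composition factors
\[
 k(-\vec a),\ k(-\vec a-\vec x_i),\ \dots,\ k(-\vec a-(p_i-1)\vec x_i).
\]
If all but one of them lie in $\T$, then so does the remaining one. Thus, if
the set $\{a\in\Z^{n+1}\mid k(-\vec a)\in\T\}$ contains $p_i-1$ consecutive
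points of a line parallel to the $i$-th axis, it contains the whole line. It
contains $I$, so taking $i=0,\dots,n$ in turn shows that it is $\Z^{n+1}$.

\emph{Step 2: every non-zero $M\in\gr A$ has a non-zero graded submodule which
is a degree shift of $k$ or is perfect.} Among the non-zero homogeneous
elements of $M$, choose $m$ with maximal annihilator $\mathfrak p$. The
submodule $Am$ is a degree shift of $A/\mathfrak p$. If every $x_i$ kills $m$,
then $A/\mathfrak p=k$. Otherwise $x_im\ne0$ for some $i$. By maximality
$x_im$ also has annihilator $\mathfrak p$, so $x_ig\in\mathfrak p$ implies
$g\in\mathfrak p$. By (b) it follows that
$\mathfrak p=(\mathfrak p\cap R_i)A$, and $A/\mathfrak p$ is perfect by (a).

Apply Step~2 to $M$, then to $M/Am$, and so on. Since $M$ is noetherian, this
gives a finite filtration of $M$ whose factors are degree shifts of $k$ or
perfect. By Step~1, $M$ lies in $\T$. Modules generate $\Dsg(A)$, so
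$\T=\Dsg(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The DG-functor $a\mapsto E_a$ induces an exact functor
$D^b(\F)\to\D\to\Dsg(A)$ which sends $a$ to $E_a\cong k(-\vec a)$. It is
bijective on $\Hom^*(a,b)$ for $a,b\in I$ by Propositions~\ref{pr:quotient}
and~\ref{pr:hom}, and the images of these objects generate by
Proposition~\ref{pr:full}. By Lemma~\ref{lm:beilinson} it is an equivalence.
\end{proof}

\end{document}
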